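# A short proof of W\*-superrigidity for Bernoulli actions of property (T) groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ioana's W\*-superrigidity theorem for Bernoulli actions, including corners, groups with torsion and arbitrary base spaces. Relative property (T) forces infinitely many canonical unitaries of any group measure space decomposition to be localized in a lamplighter group. An orthogonality computation shows that such unitaries cannot normalize a second Cartan subalgebra. No classification of embeddings and no conjugacy criterion for actions is needed.

## 1. Introduction

Groups are countable and probability spaces are standard. Throughout, $\Gamma_0<\Gamma$ is an infinite subgroup with the relative property (T), and $(X_0,\mu_0)$ is a non-trivial probability space. Let $\Gamma\curvearrowright (X,\mu)=(X_0,\mu_0)^\Gamma$ be the Bernoulli action, $(gx)_k=x_{g^{-1}k}$. Put $A=L^\infty(X)$ and $M=A\rtimes\Gamma$, with canonical unitaries $u_g$.

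**Theorem 1.** *Let $p\in M$ be a non-zero projection. Suppose that $pMp=B\rtimes\Lambda$, where $B=L^\infty(Y)$ and $\Lambda\curvearrowright Y$ is a free ergodic probability measure preserving action, with canonical unitaries $v_s$.*

*(a) There is a unitary $u\in M$ such that $upu^*\in A$ and $uBu^*=A\,upu^*$.*

*(b) Suppose also that $\Gamma$ has no non-trivial finite normal subgroup and that $\Gamma_0\cap g\Gamma_0g^{-1}$ is infinite for every $g\in\Gamma$. Then $p=1$, and there are a unitary $u\in M$, an isomorphism $\delta:\Gamma\to\Lambda$ and a character $\eta$ of $\Gamma$ such that*
$$uBu^*=A,\qquad uv_{\delta(g)}u^*=\eta(g)u_g\quad(g\in\Gamma).$$
*In particular the two actions are conjugate.*

The hypotheses of (b) hold if $\Gamma$ is ICC and $\Gamma_0$ is normal or almost normal. So (b) contains Ioana's theorem [Io11, Theorem A] and its precise form [Io11, Theorem 9.1].

### Previous proofs

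Popa proved strong rigidity [Po06a, Po06b] and orbit equivalence superrigidity [Po07] for these actions. The latter reduces (b) to (a). Ioana proved (a) for $\Gamma$ ICC and $\Gamma_0$ almost normal. His argument was reworked and extended by Ioana, Popa and Vaes [IPV], by Boutonnet [Bo] for Gaussian actions, and by Drimbe [Dr] for coinduced actions.

These are the simplest proofs I know of, and they share one scheme, summarized in the introduction of [Bo]. For the comultiplication $\Delta(bv_s)=bv_s\otimes v_s$ of Popa and Vaes [PV], the steps are:

1. Conjugate $\Delta(L\Gamma)$ into $L\Gamma\bar\otimes L\Gamma$.
2. Intertwine $\Delta(A)'\cap(M\bar\otimes M)$ into $A\bar\otimes A$. In [Io11, §§3–6] this takes a spectral gap argument, a lower bound on heights, a new intertwining criterion and an inductive clustering argument.
3. Apply an extension of Popa's conjugacy criterion to put $\Delta$ in standard form [Io11, §§7–8].
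4. Deduce (a) from the standard form and treat the degenerate cases [Io11, §9].

### What is new

We bypass this scheme and never study $\Delta(A)$. The proof of (a) has two parts.

- There are distinct $s_n\in\Lambda$ such that the $v_{s_n}$ are uniformly localized (Lemmas 3 and 6). This uses only the basic estimate behind step 1, in one tensor leg.
- If (a) fails, there are unitaries $b,b'\in B$ for which $b\,(v_{s_n}b'v_{s_n}^*)$ and $(v_{s_n}b'v_{s_n}^*)\,b$ are nearly orthogonal (Proposition 4). But these two elements are equal.

Proposition 4 is the new ingredient, and it replaces steps 2–4. It is multilinear in the four occurrences of $v_{s_n}$, so the $v_{s_n}$ need not be conjugated into $L\Gamma$. Torsion plays no role.

Part (a) also needs neither the ICC condition nor any normality of $\Gamma_0$. I have not found it in the literature in this generality. I do not reprove the classification of embeddings [Io11, Theorems B and C].

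The earlier proofs finish by quoting [Po07], and we could do the same after Section 5. However, Lemma 3 also gives a short proof of the required case of that theorem, which we include in Section 6.

### Sources of the ideas

Lemma 3 is a version of the absorption results in [Po06a], [Io07] and [Io11, Theorem 2.1], and its angle estimate is modelled on the last of these. Lemma 6 is the transfer of rigidity of [PV], in the uniform form of [CP] and [Va]. Those papers also play the resulting sequence against $B$, for deformations that come from the acting group.

Proposition 4 is a relative of Ioana's dichotomy [Io11, Theorem D]. Tracking the positions of lamps goes back to Popa's clustering [Po06b], and the use of the largest Fourier coefficient to [Io11, §4]. Ultraproducts of group elements are used in [Io12]. Lemmas 2 and 5 are standard mixing arguments [Po06a, §3]. All of these statements are proved below.

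## 2. Preliminaries

### Quoted results

Let $(\mathcal M,\tau)$ be a tracial von Neumann algebra with separable predual. For a possibly non-unital von Neumann subalgebra $C$, let $E_C$ be the orthogonal projection onto $L^2(C)$. A bounded sequence $(x_n)$ in $\mathcal M$ **escapes** $C$ if $\|E_C(yx_nz)\|_2\to0$ for all $y,z\in\mathcal M$. It suffices to check this for $y,z$ in a set with $\|\cdot\|_2$-dense span.

We use four standard facts.

**(F1)** [Po06a, Theorem 2.1 and Corollary 2.3] Let $Q,C\subset\mathcal M$ be von Neumann subalgebras, and let $\mathcal G\subset\mathcal U(Q)$ be a group generating $Q$. The following are equivalent, and we then write $Q\prec C$.

- No sequence in $\mathcal G$ escapes $C$.
- There are projections $q\in Q$ and $r\in C$, a unital normal $*$-homomorphism $\psi:qQq\to rCr$ and $0\ne f\in q\mathcal Mr$ such that $xf=f\psi(x)$ for all $x\in qQq$.

If $Q\not\prec C_1$ and $Q\not\prec C_2$, then a single sequence in $\mathcal U(Q)$ escapes both $C_1$ and $C_2$ (see [IPV, §2.1]).

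**(F2)** [Po06c, Theorem A.1] If $B_1,B_2$ are Cartan subalgebras of a II$_1$ factor $N$ and $B_1\prec B_2$ in $N$, then they are unitarily conjugate in $N$.

**(F3)** [Jo] Relative property (T) is equivalent to the following statement. For every $\varepsilon>0$ there are a finite set $K\subset\Gamma$ and $\kappa>0$ such that, in any unitary representation of $\Gamma$, every $(K,\kappa)$-invariant unit vector is within $\varepsilon$ of a $\Gamma_0$-invariant vector.

**(F4)** [Si, FM] If $Y\subset X$, $p=1_Y$ and $B=Ap$ in Theorem 1, then $\Lambda y=\Gamma y\cap Y$ for almost every $y\in Y$.

### Lamplighter coordinates

Let $\Gamma$ act on $I=\Gamma\times\mathbb N$ by left translation in the first variable. This action is free. Give $\Omega=\{\pm1\}^I$ the uniform product measure. Since $X_0$ is a quotient of $\{\pm1\}^{\mathbb N}$, the space $X$ is an equivariant quotient of $\Omega$. Thus
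$$A\subset D:=L^\infty(\Omega),\qquad L:=L\Gamma\subset M\subset\mathcal M:=D\rtimes\Gamma .$$
Unless stated otherwise, escaping and $\prec$ refer to this algebra $\mathcal M$.

For finite $S\subset I$, let $\chi_S\in D$ be the product of the coordinates in $S$. Then $\chi_S\chi_T=\chi_{S\triangle T}$ and $u_g\chi_S=\chi_{gS}u_g$. The unitaries $\chi_Su_g$ form a group $G$, which is also an orthonormal basis of $L^2(\mathcal M)$. We call $S$ the set of *lit lamps* of $\chi_Su_g$.

Write $x(\gamma)$ for the coefficient of $x$ at $\gamma\in G$, and $w(g)=w(u_g)$ for $w\in L$. We use two families of coordinate projections on $L^2(\mathcal M)=\ell^2(G)$.

- For $i\in I$, $\Pi_i$ projects onto the span of the basis vectors in which lamp $i$ is lit.
- For finite $F\subset I$, $R_F$ projects onto the span of
$$G_F=\{\chi_Su_g: S\subset F\cup gF\}=\{\chi_Su_g\chi_T: S,T\subset F,\ g\in\Gamma\}.$$

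Put $R_F^\perp=1-R_F$. A bounded family $(x_j)$ is **localized** if
$$\sup_j\|R_F^\perp x_j\|_2\to0\quad\text{as }F\nearrow I .$$
For a tracial von Neumann algebra $P$, we use the same definition in $P\bar\otimes\mathcal M$, with $R_F$ acting on the second leg.

**Lemma 2.** *Let $(w_n)$ and $(w_n')$ be bounded sequences in $L$ with $w_n\to0$ weakly. Then $\|\Pi_i(w_nxw_n')\|_2\to0$ for all $x\in\mathcal M$ and $i\in I$. The same holds with both limits taken along an ultrafilter.*

*Proof.* The projection $\Pi_i$ commutes with right multiplication by $L$. By this and by density, we may assume $w_n'=1$ and $x=\chi_S$. Then
$$\|\Pi_i(w_n\chi_S)\|_2^2=\sum_{g:\ i\in gS}|w_n(g)|^2,$$
and the sum runs over a fixed finite set. ∎

## 3. Property (T) gives localization

**Lemma 3.** *Let $P$ be a tracial von Neumann algebra, and let $U$ be a homomorphism from $\Gamma$ to the unitary group of a corner of $P\bar\otimes\mathcal M$. Then $(U_g)_{g\in\Gamma_0}$ is localized.*

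*Proof.* Adding the complementary projection to every $U_g$, we may assume that the corner is the whole algebra.

For $0<\rho<1$, let $H_\rho$ be the $L^2$-space of $\Omega$ for the product measure in which every coordinate has mean $\rho$. The group $G$ has a unitary representation $\pi$ on $H_\rho$, in which $\chi_S$ acts by multiplication and $u_g$ by the shift. Let $e_F$ be the projection onto the functions of the coordinates in $F$. Then
$$\langle\pi(\chi_Su_g)1,1\rangle=\rho^{|S|},\qquad \|e_F\pi(\gamma)e_F\|\le\rho\quad(\gamma\notin G_F).\tag{1}$$
Indeed, if $\gamma=\chi_Su_g$ and $i\in S\setminus(F\cup gF)$, then integrating out the $i$-th coordinate gives $e_F\pi(\gamma)e_F=\rho\, e_F\pi(\chi_{S\setminus\{i\}}u_g)e_F$.

Consider the Hilbert space
$$\mathcal K=L^2(P\bar\otimes\mathcal M)\otimes H_\rho=\ell^2\big(G;\,L^2(P)\otimes H_\rho\big).$$
Let $Z$ be the unitary that acts as $\pi(\gamma)$ on the fibre over $\gamma$. For $x\in P\bar\otimes\mathcal M$, let $\xi\cdot x$ denote ordinary right multiplication, and put $x\cdot\xi=Z(x\otimes1)Z^*\xi$. These two actions commute, because for $x=a\otimes\gamma$ we have $Z(x\otimes 1)Z^*=x\otimes\pi(\gamma)$.

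By (1), the unit vector $\xi_0=1\otimes1$ satisfies
$$\|x\cdot\xi_0-\xi_0\cdot x\|^2=2\sum_{S,g}(1-\rho^{|S|})\,\|x(\chi_Su_g)\|_2^2\longrightarrow0\quad(\rho\to1).$$
Fix $\varepsilon>0$ and apply (F3) to the representation $\xi\mapsto U_g\cdot\xi\cdot U_g^*$. We obtain $\rho<1$ and $\xi\in\mathcal K$ such that
$$\|\xi-\xi_0\|\le\varepsilon,\qquad U_g\cdot\xi=\xi\cdot U_g\quad(g\in\Gamma_0).$$

On $\mathcal K$, the projection $e_F$ commutes with the right action, and $e_F':=Ze_FZ^*$ commutes with the left action. Both increase to $1$ as $F\nearrow I$. Take $F$ so large that
$$\|\xi-e_F\xi\|+\|\xi-e_F'\xi\|\le(1-\rho)\varepsilon .$$
Let $g\in\Gamma_0$ and $\zeta=U_g\cdot\xi=\xi\cdot U_g$. Then
$$\|\zeta-e_Fe_F'\zeta\|\le\|\zeta-e_F\zeta\|+\|\zeta-e'_F\zeta\|\le(1-\rho)\varepsilon .$$
The operator $e_Fe_F'$ acts on the fibre over $\gamma$ as $e_F\pi(\gamma)e_F\pi(\gamma)^*$. So (1) gives
$$\|R_F^\perp\zeta\|\le\rho\|R_F^\perp\zeta\|+(1-\rho)\varepsilon,$$
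that is, $\|R_F^\perp\zeta\|\le\varepsilon$. Hence $\|R_F^\perp U_g\|_2=\|R_F^\perp(\xi_0\cdot U_g)\|\le2\varepsilon$ for all $g\in\Gamma_0$. ∎

## 4. The orthogonality computation

Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $\mathcal M^\omega$ be the tracial ultrapower.

**Proposition 4.** *Let $(v_n)$ be a bounded, localized, weakly null sequence in $\mathcal M$, and put $v=(v_n)\in\mathcal M^\omega$. Let $(b_k)$ be a bounded sequence in $\mathcal M$ that escapes both $D$ and $L$. Then*
$$\lim_{k\to\omega}\lim_{l\to\omega}\ \langle\, b_k\,vb_lv^*,\ vb_lv^*\,b_k\,\rangle=0 .$$

*Proof.* Let $W\subset L^\omega$ be the set of elements $(w_n)$ with $w_n\to0$ weakly along $\omega$. It is a self-adjoint $L$-bimodule.

**Step 1.** *The elements $v$ and $v^*$ lie in the $\|\cdot\|_2$-closed span of $DWD$.*

The map $R_{S,T}(x)=\chi_SE_L(\chi_Sx\chi_T)\chi_T$ is the coordinate projection onto the span of $\{\chi_Su_g\chi_T:g\in\Gamma\}$. For distinct pairs $(S,T)$ and $(S',T')$ these sets have finite intersection, since only finitely many $g$ satisfy $S\triangle S'=g(T\triangle T')$. So the operator
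$$R_F-\sum_{S,T\subset F}R_{S,T}$$
has finite rank, and it sends $(v_n)$ to a $\|\cdot\|_2$-null sequence.

Each sequence $(E_L(\chi_Sv_n\chi_T))_n$ defines an element of $W$. Therefore $v$ is within $\sup_n\|R_F^\perp v_n\|_2$ of $\operatorname{span}DWD$, for every $F$. This proves the claim for $v$, and taking adjoints proves it for $v^*$.

**Step 2.** *If $w,w'\in L^\omega$ and $(x_l)$ escapes $D$ and $L$, then $\lim_l\|E_{D^\omega}(wx_lw')\|_2=0$.*

Let $L_0\subset L^\omega$ be the von Neumann algebra generated by the group of all unitaries $(u_{g_n})_n$ with $g_n\in\Gamma$. If $w\perp L_0$, then $\lim_{n\to\omega}\max_g|w_n(g)|=0$, as one sees by choosing $g_n$ to attain the maximum.

If $S\ne\emptyset$, the map $g\mapsto gS$ is at most $|S|$-to-one. Hence
$$\|E_D(w_n\chi_Su_hw_n')\|_2^2=\Big\|\sum_g w_n(g)\,w_n'((gh)^{-1})\,\chi_{gS}\Big\|_2^2\le|S|\sum_g|w_n(g)|^2\,|w_n'((gh)^{-1})|^2 .$$
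This tends to $0$ along $\omega$ if $w\perp L_0$ or $w'\perp L_0$. In either case, density gives $E_{D^\omega}(wxw')=0$ for all $x\in\mathcal M\ominus L$. Since $\|E_L(x_l)\|_2\to0$, we may replace $w$ and $w'$ by $E_{L_0}(w)$ and $E_{L_0}(w')$.

The sequence $(x_l)$ is bounded. So by linearity and $\|\cdot\|_2$-approximation, first of $w$ and then of $w'$, we may assume that $w=(u_{g_n})$ and $w'=(u_{h_n})$. Then
$$\|E_{D^\omega}(wx_lw')\|_2=\lim_{n\to\omega}\|E_D(x_lu_{h_ng_n})\|_2 .$$
If $h_ng_n\to\infty$ along $\omega$, this is $0$ for every $l$. Otherwise $h_ng_n$ equals a fixed $g$ for $\omega$-almost all $n$, and $\|E_D(x_lu_g)\|_2\to0$ because $(x_l)$ escapes $D$.

**Step 3.** *Let $w_1,\dots,w_4\in W$, $y\in\mathcal M\ominus L$ and $y'\in\mathcal M$. If $(x_l)$ and $(x_l')$ escape $D$ and $L$, then*
$$\lim_l\ \langle\, y\,w_1x_lw_2,\ w_3x_l'w_4\,y'\,\rangle=0 .$$

The inner product is bounded by a constant times $\|y\|_2\|y'\|_2$, uniformly in $l$. So we may assume that $y=u_g\chi_S$ with $S\neq\emptyset$ and that $y'=\chi_Tu_h$. Replacing $w_2$ by $w_2u_h^*$ and $w_3$ by $u_g^*w_3$, we may assume that $y=\chi_S$ and $y'=\chi_T$.

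Fix $i\in S$, and let $K$ be the finite set $\{g\in\Gamma:i\in gT\}$. Suppose that $z,z'\in\ell^2(G)$ satisfy $\Pi_iz=\Pi_iz'=0$. Lamp $i$ is lit in every term of $\chi_Sz$. A term $\chi_{S'}u_g$ of $z'$ contributes $\chi_{S'\triangle gT}u_g$ to $z'\chi_T$, and there lamp $i$ is lit only if $g\in K$. Therefore
$$|\langle\chi_Sz,z'\chi_T\rangle|\le\|z\|_2\sum_{g\in K}\|E_D(z'u_g^*)\|_2 .$$

For fixed $l$, apply this to
$$z=(1-\Pi_i)(w_{1,n}x_lw_{2,n}),\qquad z'=(1-\Pi_i)(w_{3,n}x'_lw_{4,n}),$$
and let $n\to\omega$. By Lemma 2 the terms involving $\Pi_i$ vanish in the limit. We get
$$|\langle\chi_Sw_1x_lw_2,\ w_3x_l'w_4\chi_T\rangle|\le\|w_1x_lw_2\|_2\sum_{g\in K}\|E_{D^\omega}(w_3x_l'w_4u_g^*)\|_2 .$$
By Step 2, the right side tends to $0$ as $l\to\infty$.

**Step 4.** For $t_1,\dots,t_4\in\mathcal M^\omega$ define
$$\Psi(t_1,t_2,t_3,t_4)=\lim_{k\to\omega}\lim_{l\to\omega}\langle\, b_k\,t_1b_lt_2,\ t_3b_lt_4\,b_k\,\rangle .$$
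In each variable separately, $\Psi$ is linear or conjugate linear, and it is $\|\cdot\|_2$-continuous.

Suppose that $t_j=a_jw_jc_j$ with $a_j,c_j\in D$ and $w_j\in W$. The inner product then equals
$$\big\langle\,(a_3^*b_ka_1)\,w_1(c_1b_la_2)w_2,\ \ w_3(c_3b_la_4)w_4\,(c_4b_kc_2^*)\,\big\rangle .$$
By Step 3, its limit in $l$ does not change when $a_3^*b_ka_1$ is replaced by $E_L(a_3^*b_ka_1)$. That limit is thus bounded by $\|E_L(a_3^*b_ka_1)\|_2$ times a constant independent of $k$, so it tends to $0$ as $k\to\infty$.

Hence $\Psi$ vanishes when all four variables lie in $\operatorname{span}DWD$. Using Step 1 in one variable at a time, we get $\Psi(v,v^*,v,v^*)=0$. ∎

## 5. Proof of Theorem 1(a)

The algebra $M$ is a II$_1$ factor and $A$ is diffuse. So after a unitary conjugation we may assume that $p\in A$. Put $N=pMp=B\rtimes\Lambda$. Both $B$ and $Ap$ are Cartan subalgebras of $N$.

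**Lemma 5.** *We have $B\not\prec L$ and $L\Gamma_0\not\prec B$.*

*Proof.* We start with two observations.

(i) *If $x\in\mathcal M$ satisfies $x=w_nxw_n'$ for sequences as in Lemma 2, then $x\in L$.* Indeed, Lemma 2 gives $\Pi_ix=0$ for all $i$.

(ii) *If $Q\subset N$ is a von Neumann subalgebra with unit $p$, and $f^*Qf\subset L$ for some $0\ne f\in p\mathcal M$, then $Q\prec L$.* Otherwise let $a_n\in\mathcal U(Q)$ escape $L$, and put $z_n=a_nff^*a_n^*$. For each $m$,
$$\langle z_n,z_m\rangle=\|f^*a_m^*a_nf\|_2^2=\|E_L(f^*a_m^*a_nf)\|_2^2\to0\quad(n\to\infty).$$
So $z_n\to0$ weakly in $L^2(\mathcal M)$. This contradicts $\tau(z_n)=\|f\|_2^2>0$.

Suppose that $B\prec L$. As $B$ is abelian, (F1) gives a normal $*$-homomorphism $\psi:B\to L$ and $0\neq f\in p\mathcal M$ with $bf=f\psi(b)$ for all $b\in B$. Take a weakly null sequence $b_n\in\mathcal U(B)$. If $y\in\mathcal U(N)$ normalizes $B$, then
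$$f^*yf=\psi(b_n)\,f^*yf\,\psi(y^*b_n^*y),$$
so $f^*yf\in L$ by (i). Hence $f^*Nf\subset L$, and $Ap\prec L$ by (ii). But any weakly null sequence $a_n\in\mathcal U(Ap)$ escapes $L$, because
$$E_L(u_g\chi_Sa_n\chi_Tu_h)=\tau(\chi_Sa_n\chi_T)u_{gh}.$$
This contradiction shows that $B\not\prec L$.

Suppose that $L\Gamma_0\prec B$, with $q,\psi,f$ as in (F1). Since $\Gamma_0$ is infinite, $qL\Gamma_0q$ contains a weakly null sequence of unitaries $w_n$. Since $B$ is abelian, $w_nfbf^*w_n^*=fbf^*$ for all $b\in B$. Thus $fBf^*\subset L$ by (i), and $B\prec L$ by (ii). We have just excluded this. ∎

**Lemma 6.** *There is an infinite set $\Sigma\subset\Lambda$ such that $(v_s)_{s\in\Sigma}$ is localized.*

*Proof.* Let $\Delta:N\to N\bar\otimes N$ be the normal $*$-homomorphism given by $\Delta(bv_s)=bv_s\otimes v_s$. Choose partial isometries $f_1,\dots,f_d\in Mp$ with $\sum_if_if_i^*=1$. (If $p=1$, take $d=1$ and $f_1=1$.) Then
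$$U_g=\big[\Delta(f_i^*u_gf_j)\big]_{i,j}\in \mathbb M_d(M)\bar\otimes\mathcal M$$
defines a homomorphism from $\Gamma$ to the unitary group of a corner. Define probability measures on $\Lambda$ by
$$m_g(s)=\sum_{i,j}\|E_B(f_i^*u_gf_jv_s^*)\|_2^2 .$$
In the expansion $\Delta(x)=\sum_sE_B(xv_s^*)v_s\otimes v_s$, the first legs are mutually orthogonal. Hence
$$\sum_sm_g(s)\,\|R_F^\perp v_s\|_2^2=d\,\|R_F^\perp U_g\|_2^2 .$$

By Lemma 3, for each $k\ge1$ there is a finite set $F_k$ for which this quantity is at most $4^{-k}$ for all $g\in\Gamma_0$. Put
$$\varphi(s)=\sum_{k\ge1}2^k\|R_{F_k}^\perp v_s\|_2^2,\qquad \Sigma=\{s\in\Lambda:\varphi(s)\le2\}.$$
The family $(v_s)_{s\in\Sigma}$ is localized, since $\|R_{F_k}^\perp v_s\|_2^2\le2^{1-k}$ for $s\in\Sigma$.

For every $g\in\Gamma_0$ we have $\int\varphi\,dm_g\le1$, so $m_g(\Sigma)\ge\frac12$. If $\Sigma$ were finite, no sequence in $\{u_g:g\in\Gamma_0\}$ could escape $B$. By (F1), this would contradict Lemma 5. ∎

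*Proof of Theorem 1(a).* Suppose that $B$ and $Ap$ are not unitarily conjugate in $N$. By (F2), some sequence $b_k\in\mathcal U(B)$ escapes $Ap$ inside $N$. For every $g\in\Gamma$,
$$\|E_D(b_ku_g)\|_2=\|E_{Ap}(b_k\,pu_gp)\|_2\to0 .$$
So $(b_k)$ escapes $D$ in $\mathcal M$, and $B\not\prec D$. By Lemma 5 and (F1), we can choose $b_k\in\mathcal U(B)$ escaping both $D$ and $L$.

Take distinct $s_n\in\Sigma$. The sequence $v=(v_{s_n})$ is localized and weakly null, so Proposition 4 applies. But $b_k$ and $v_{s_n}b_lv_{s_n}^*$ are unitaries of the abelian algebra $B$. Therefore
$$\langle\, b_k\,vb_lv^*,\ vb_lv^*\,b_k\,\rangle=\tau(p)>0\qquad\text{for all }k,l,$$
a contradiction. ∎

## 6. Proof of Theorem 1(b)

The results of this section are due to Popa [Po07]. We derive his cocycle superrigidity theorem from Lemma 3. The method is to take limits along homoclinic pairs, as in symbolic dynamics (compare [Sc]).

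**Proposition 7.** *Suppose that $\Gamma_0\cap g\Gamma_0g^{-1}$ is infinite for all $g\in\Gamma$. Let $V$ be a countable group or $\mathbb T$. Let $c:\Gamma\times X\to V$ be a measurable cocycle, so that $c(gh,x)=c(g,hx)c(h,x)$. Then there is a measurable map $f:X\to V$ such that, for each $g\in\Gamma$, the function $f(gx)c(g,x)f(x)^{-1}$ is almost everywhere constant.*

*Proof.* View $V$ as a closed subgroup of $\mathcal U(P)$, where $P=LV$ or $P=\mathbb C$. On $V$-valued random variables use the complete, bi-invariant distance $(\mathbb E\|a-b\|_2^2)^{1/2}$.

Apply Lemma 3 to $U_g=u_g\,c(g,\cdot)\in P\bar\otimes M$. Given $\varepsilon>0$, we get a finite set $K\subset\Gamma$ such that, for all $g\in\Gamma_0$, the function $c(g,\cdot)$ is within $\varepsilon/2$ in $L^2$ of its conditional expectation on the coordinates in $K\cup g^{-1}K$. Consequently:

$(*)$ *Let $g\in\Gamma_0$, and let $y,y'$ be random points of law $\mu$ with $y|_K=y'|_K$ and $(gy)|_K=(gy')|_K$. Then $c(g,y)$ and $c(g,y')$ are at distance at most $\varepsilon$.*

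Let $x,y,z$ be independent points of law $\mu$. For finite $J\subset\Gamma$, let $x_Jy$ be the point equal to $x$ on $J$ and to $y$ elsewhere. It also has law $\mu$. For $g\in\Gamma_0$ put
$$\Phi_{J,g}(x,y)=c(g,y)^{-1}c(g,x_Jy).$$

Let $g,h\in\Gamma_0$. By the cocycle identity, the distance from $\Phi_{J,g}$ to $\Phi_{J,hg}$ equals the distance from $c(h,gy)$ to $c(h,g(x_Jy))$. By $(*)$, this is at most $\varepsilon$ when $gJ$ and $hgJ$ miss $K$. So the limit $\Phi_J=\lim_{g\to\infty}\Phi_{J,g}$ exists.

If $J,J'\supset K$, then $(*)$ applies to $x_Jy$ and $x_{J'}y$ for all but finitely many $g\in\Gamma_0$. So $\Phi_J$ and $\Phi_{J'}$ are within $\varepsilon$ of each other. Hence the limit $\Phi=\lim_{J\nearrow\Gamma}\Phi_J$ exists.

Directly from the definitions, for $g,h\in\Gamma_0$,
$$\Phi_{J,g}(x,y_Jz)=\Phi_{J,g}(y,z)^{-1}\Phi_{J,g}(x,z),$$
$$\Phi_{hJ,gh^{-1}}(hx,hy)=c(h,y)\,\Phi_{J,g}(x,y)\,c(h,x_Jy)^{-1}.$$
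Let $g\to\infty$ and then $J\nearrow\Gamma$. Approximation by functions of finitely many coordinates shows that $\Phi(x,y_Jz)\to\Phi(x,y)$ and $c(h,x_Jy)\to c(h,x)$. We obtain
$$\Phi(x,y)=\Phi(y,z)^{-1}\Phi(x,z),\qquad \Phi(hx,hy)=c(h,y)\,\Phi(x,y)\,c(h,x)^{-1}.$$

By Fubini's theorem, the first identity gives $\Phi(x,y)=f(y)^{-1}f(x)$, where $f=\Phi(\cdot,z)$ for a suitable $z$. Put $c'(g,x)=f(gx)c(g,x)f(x)^{-1}$. The second identity says that $c'(h,x)=c'(h,y)$. So $c'(h,\cdot)$ is a constant $c'(h)$ for every $h\in\Gamma_0$.

Finally let $g\in\Gamma$. For $h$ in the infinite group $\Gamma_0\cap g^{-1}\Gamma_0g$ we have
$$c'(g,hx)=c'(ghg^{-1})\,c'(g,x)\,c'(h)^{-1}.$$
So the function $\|c'(g,x)-c'(g,y)\|_2$ on $X^2$ is invariant under the diagonal action of this group. By mixing it is constant. Since $V$ is separable, it takes arbitrarily small values with positive probability. Hence it is $0$. ∎

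*Proof of Theorem 1(b).* By (a) and (F4), we may assume that $Y\subset X$, $p=1_Y$, $B=Ap$ and $\Lambda y=\Gamma y\cap Y$. We discard invariant null sets as needed.

By ergodicity there is a measurable map $r:X\to Y$ with $r(x)\in\Gamma x$. By freeness, the equation $r(gx)=c(g,x)r(x)$ defines a $\Lambda$-valued cocycle. Take $f$ from Proposition 7, and let $\delta:\Gamma\to\Lambda$ be the homomorphism $\delta(g)=f(gx)c(g,x)f(x)^{-1}$. The map $\phi(x)=f(x)r(x)$ satisfies
$$\phi(x)\in\Gamma x\cap Y,\qquad\phi(gx)=\delta(g)\phi(x).$$

If $\ker\delta$ were infinite, it would act ergodically on $X$. Then $\phi$ would be constant and a single $\Gamma$-orbit would be conull, which is absurd. So $\ker\delta$ is a finite normal subgroup, hence trivial.

If $\phi(x)=\phi(x')$, then $x'=gx$ for some $g$, and $\delta(g)$ fixes $\phi(x)$. So $g=e$, and $\phi$ is injective. As $\phi$ is piecewise given by elements of $\Gamma$, it preserves measure. Therefore $\mu(Y)=1$, that is, $p=1$, and $\phi$ belongs to the full group of $\Gamma\curvearrowright X$. Moreover
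$$\delta(\Gamma)\phi(x)=\phi(\Gamma x)=\Gamma x=\Lambda\phi(x),$$
so $\delta$ is onto.

After conjugating by the unitary of $M$ that implements $\phi^{-1}$, we may assume that $\delta(g)x=gx$. Then $u_g^*v_{\delta(g)}$ commutes with the maximal abelian algebra $A$. So $v_{\delta(g)}=u_g\,c_1(g,\cdot)$ for a $\mathbb T$-valued cocycle $c_1$. Proposition 7 now gives $f_1\in\mathcal U(A)$ and a character $\eta$ of $\Gamma$ with $f_1v_{\delta(g)}f_1^*=\eta(g)u_g$ for all $g\in\Gamma$. ∎
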